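\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf\Large Ballisticity of One-Dimensional Weakly Self-Avoiding Walks\\ with Infinite Variance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the weakly self-avoiding walk on $\Z$ with heavy-tailed steps. We prove that there is a universal constant $\alpha_0<2$ such that every centered walk attracted to a stable law of index $\alpha\in(\alpha_0,2)$ is ballistic when the repulsion $\beta$ is small. The partition function is asymptotically a pure exponential, the path obeys a law of large numbers, and the speed is of order $\beta^{(\alpha-1)/(2\alpha-1)}$ up to an explicit slowly varying factor. The short-range exponents $\gamma=\nu=1$ therefore persist strictly below $\alpha=2$.

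\medskip
For steps that are bounded on one side, we prove ballisticity for every $\beta>0$ under a first moment assumption alone. In both settings, regularly varying tails of index $\alpha\in(1,2)$ lead to a stable limit theorem for the endpoint. The limit is totally skewed in the direction of escape, even when the steps are symmetric.
\end{abstract}

\section{Introduction and main results}

The weakly self-avoiding walk, introduced by Domb and Joyce \cite{DJ}, is a random walk that pays a factor $e^{-\beta}$ for each self-intersection. In one dimension and with short steps, any amount of repulsion makes it escape at linear speed. Westwater \cite{We} proved this for the Brownian analogue, the Edwards model. Bolthausen \cite{Bo} obtained linear bounds on the displacement for small $\beta$ and steps with exponential moments. The law of large numbers is due to Greven and den Hollander \cite{GH} for the simple random walk. K\"onig \cite{K94,K96} extended it to bounded steps and proved a central limit theorem, and van der Hofstad, den Hollander and K\"onig \cite{HHK} identified the limit $\beta\to0$ for light-tailed steps. The monotonicity of the nearest-neighbor speed was settled recently in \cite{Liu,Mono}.

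Much less is known when the steps have tails of order $x^{-\alpha}$ with $\alpha<2$. The lace expansion applies to spread-out models with $\alpha<1/2$, see \cite{He}, and the renormalization group applies for $\alpha$ slightly above $1/2$, see \cite{LSW}. In the range $1<\alpha<2$ even the predictions disagree. The rule of Fisher, Ma and Nickel \cite{FMN} places the crossover to short-range behavior at $\alpha=2$. So does the Flory argument that balances $R^\alpha/n$ against $n^2/R$ and gives the size $R\approx n^{3/(1+\alpha)}\gg n$. Sak's rule \cite{Sak} places the crossover at $\alpha=1$. The question has been studied numerically for strictly self-avoiding walks from the work of Grassberger \cite{Gr} up to \cite{SDE,ZLHFD}. To our knowledge, a ballistic law of large numbers has not been established in the literature for any centered walk of infinite variance.

There are two obstacles. The classical proofs treat the local times as a Markov chain in the space variable, and long jumps destroy this structure. Moreover, one long jump can undo a linear displacement at only polynomial cost, so large deviation estimates cannot locate the endpoint. In this work we overcome these obstacles for all $\alpha$ close to $2$ at weak repulsion, and for all $\alpha>1$ and all $\beta$ when the steps are bounded on one side.

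\subsection{Main results}

Let $S_n=X_1+\dots+X_n$ be a random walk on $\Z$ whose generic step $X$ has law $D$. We always assume that \emph{the walk is irreducible and $\E|X|<\infty$}. For $\beta\in(0,\infty)$, put
\[
J_n:=\#\{0\le i<j\le n:S_i=S_j\},\qquad Z_n:=\E\big[e^{-\beta J_n}\big],\qquad d\Q_n:=Z_n^{-1}e^{-\beta J_n}\,d\P .
\]
The sequence $Z_n$ is submultiplicative and $Z_n\ge\P(X>0)^n$. Hence $z_c:=\lim_n Z_n^{-1/n}\in[1,\infty)$ exists, and
\begin{equation}\label{cn}
c_n:=z_c^nZ_n\quad\text{satisfies}\quad 1\le c_n\le e^{o(n)} .
\end{equation}
The \emph{two-point function} is $G_z(x):=\sum_{n\ge0}z^n\E[e^{-\beta J_n};S_n=x]$. All our results pass through the bound
\begin{equation}\label{B}
\sup_{x\in\Z}G_{z_c}(x)<\infty .
\end{equation}

\begin{definition}
The model is \emph{ballistic} if there are $A_\pm\ge0$ with $A:=A_++A_-\in(0,\infty)$ and $v_\pm\in(0,\infty)$ such that
\begin{enumerate}
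\item[(1)] $Z_n\sim Az_c^{-n}$ as $n\to\infty$;
\item[(2)] under $\Q_n$, the process $(S_{[nt]}/n)_{0\le t\le1}$ converges in law in the uniform topology to $(vt)_{0\le t\le1}$, where $v=\pm v_\pm$ with probability $A_\pm/A$.
\end{enumerate}
The direction $\pm$ and the speed $v_\pm$ are called \emph{active} if $A_\pm>0$.
\end{definition}

We say that $D$ has \emph{index} $\alpha\in(1,2)$ if $\overline D(x):=\P(|X|>x)$ is regularly varying with exponent $-\alpha$ and $\P(\pm X>x)/\overline D(x)\to p_\pm$. If in addition $\E X=0$, we write $\varphi$ for the characteristic function of $X$ and fix a norming sequence with $N\,\mathrm{Re}(1-\varphi(1/a_N))\to1/2$. The repulsion becomes visible on the time scale $N(\beta)$ and suggests the speed $\bar v(\beta)$, where
\[
N(\beta):=\min\{N\ge1:\beta N^2\ge a_N\},\qquad \bar v(\beta):=a_{N(\beta)}/N(\beta).
\]
The function $\bar v$ is regularly varying at $0$ with exponent $(\alpha-1)/(2\alpha-1)$. Our first main result is proved in Section~\ref{S.weak}.

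\begin{theorem}\label{T.weak}
There exist $\alpha_0\in(1,2)$ and $\Lambda<\infty$ with the following property. For every centered law $D$ of index $\alpha\in(\alpha_0,2)$ there is $\beta_0>0$ such that, for all $\beta\in(0,\beta_0)$, the bound \eqref{B} holds, the model is ballistic, and each active speed satisfies
\[
\Lambda^{-1}\bar v(\beta)\le v_\pm\le\Lambda\,\bar v(\beta).
\]
\end{theorem}

\begin{remark}
The main example is a symmetric law $D(x)\sim c|x|^{-1-\alpha}$, with no restriction on $c>0$. Both directions are then active, and $|S_n|/n$ converges in probability to a constant of order $\beta^{(\alpha-1)/(2\alpha-1)}$. For the weakly self-avoiding walk at small $\beta$, this rules out both a crossover at $\alpha=2$ and the Flory exponent $3/(1+\alpha)$.
\end{remark}

When only one tail is heavy, no restriction on $\alpha$ or $\beta$ is needed, and the walk need not be centered. The next theorem is proved in Section~\ref{S.one}.

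\begin{theorem}\label{T.one}
If $X$ is bounded below or bounded above, then \eqref{B} holds and the model is ballistic for every $\beta\in(0,\infty)$.
\end{theorem}

In both theorems the work lies in proving \eqref{B}. Ballisticity then follows from a general criterion, proved in Section~\ref{S.crit}.

\begin{theorem}\label{T.crit}
If \eqref{B} holds, then the model is ballistic.
\end{theorem}

Although the exponents are those of the nearest-neighbor model, the heavy tails remain visible in the fluctuations. Only the jumps in the direction of escape contribute.

\begin{theorem}\label{T.fluct}
Assume \eqref{B} and that $D$ has index $\alpha\in(1,2)$. Let $n\overline D(\gamma_n)\to1$. If the direction $\pm$ is active, then under $\Q_n(\,\cdot\mid\pm S_n>0)$,
\[
\frac{|S_n|-v_\pm n}{\gamma_n}\ \overset{\rm d}\longrightarrow\ \mathcal S_\pm,
\]
where $\mathcal S_\pm$ is the centered stable variable with L\'evy measure $z_cA_\pm p_\pm\,\alpha x^{-1-\alpha}\mathbf 1_{\{x>0\}}dx$. It is zero if $p_\pm=0$.
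\end{theorem}

\begin{remark}
The constant $\alpha_0$ comes from a compactness argument and is not explicit. For two heavy tails we do not decide whether \eqref{B} holds when $\alpha\le\alpha_0$ or when $\beta$ is large. In particular, we do not locate the crossover. For asymmetric laws we do not determine which direction is active.
\end{remark}

The proofs use several known tools. Irreducible bridges and the insertion of local patterns go back to Kesten \cite{Ke}; see \cite{IV} for renewal decompositions of ballistic polymers. The comparison of pieces of length $N(\beta)$ with Brownian pieces is the method of \cite{HHK}. The continuity argument in the fugacity is the one familiar from the lace expansion \cite{Sl}, and the truncation of large jumps follows Fuk and Nagaev \cite{FN}. The central quantity in our argument is the total weight of long paths that end by crossing their starting point. If it is small, two paths can be glued at bounded cost, and this bounds the two-point function. Conversely, a bound on the two-point function makes it small, because two passages over the same region have overlapping local times. No Markov property of the local times is needed.

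\smallskip
\textit{\textbf{Organization of this paper.}}
Section~\ref{S.pre} collects elementary facts on path weights and bridges. Section~\ref{S.crit} proves the criterion. The bound \eqref{B} is established for weak repulsion in Section~\ref{S.weak} and for steps bounded on one side in Section~\ref{S.one}. Section~\ref{S.fluct} treats the fluctuations.

\smallskip
\textit{\textbf{Notation.}}
A \emph{path} is a sequence $\omega=(\omega_0,\dots,\omega_n)$ of integers with $\omega_0=0$. It has length $|\omega|=n$, displacement $\Delta(\omega)=\omega_n$, steps $X_i=\omega_i-\omega_{i-1}$, and $J(\omega)$ self-intersections. We write $\omega[i,j]$ for the piece between times $i$ and $j$, translated to start at $0$, and $\circ$ for concatenation. The \emph{hull} of a set of sites is the smallest real interval containing it. The integer part of $x$ is $[x]$, and $\|\cdot\|$ is the norm of $L^2(\R)$. The positive constants $c,C$ may differ between occurrences.

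\section{Preliminaries}\label{S.pre}

\subsection{Path weights}

The \emph{weight} of a path is
\[
w(\omega)=w_z(\omega):=z^{|\omega|}e^{-\beta J(\omega)}\prod_iD(X_i),
\]
and the weight of a set of paths is the sum over its elements. If $\omega$ is cut into consecutive pieces, then
\begin{equation}\label{cut}
w(\omega)=e^{-\beta\iota}\prod w(\text{piece})\le\prod w(\text{piece}),
\end{equation}
where $\iota$ counts the pairs $i<j$ with $\omega_i=\omega_j$ that do not belong to a common piece. The \emph{reversal} $\omega^*_i:=\omega_n-\omega_{n-i}$ preserves length, displacement and weight. For $z<z_c$ the set of all paths has finite weight. For $z\le z_c$ the paths of length at most $t$ have weight at most $\kappa_t:=\sum_{j\le t}z_c^j$.

\begin{lemma}\label{L.exp}
Let $N\ge1$ and suppose that $z^{nN}Z_{nN}\le K$ for all $n\ge0$. Let $U\ge0$ be a function of paths of length $N$, and put $U_i:=U(\omega[(i-1)N,iN])$. Then for $x,y>0$,
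\[
w\Big(|\omega|=nN,\ \sum_{i=1}^n(U_i\wedge y)>x\Big)\le K\exp\Big\{\frac{2nKz^N\E[U]-x}{y}\Big\}.
\]
\end{lemma}

\begin{proof}
Since $e^{(u\wedge y)/y}\le1+2u/y$, the left side is at most $e^{-x/y}\sum_\omega w(\omega)\prod_i(1+2U_i/y)$. Expand the product. In a term containing $p$ of the $U_i$, cut out the $p$ corresponding pieces. Each of the $p+1$ remaining stretches contributes at most $K$. The sum is therefore at most $K(1+2Kz^N\E[U]/y)^n$.
\end{proof}

\subsection{Cut times and bridges}

A time $t\in\{0,\dots,|\omega|\}$ is a (rightward) \emph{cut time} if $\omega_i\le\omega_t<\omega_j$ for all $i\le t<j$. At a cut time the weight factorizes, and the other cut times of $\omega$ are exactly those of the two pieces. A path is
\begin{itemize}
\item a \emph{bridge} if $0$ and $|\omega|$ are cut times;
\item an \emph{irreducible bridge} if moreover $|\omega|\ge1$ and there is no other cut time;
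\item a \emph{head} if $|\omega|$ is its only cut time, and a \emph{tail} if $0$ is its only cut time.
\end{itemize}
The paths having a cut time are in weight-preserving bijection with the concatenations of a head, finitely many irreducible bridges and a tail.

Let $B$, $F$, $T'$ and $T$ be the weights of all bridges, irreducible bridges, heads and tails. For $z<z_c$ we have $B=\sum_{k\ge0}F^k<\infty$, so $F\le1$ for all $z\le z_c$. The weight $u_n$ of bridges of length $n$ and the weight $b(x)$ of bridges of displacement $x$ are then the mass functions of possibly defective renewal processes. Hence
\begin{equation}\label{ub}
u_n\le1\quad\text{and}\quad b(x)\le1\qquad\text{for }z\le z_c .
\end{equation}
Leftward cut times and bridges are defined by reflection, and all statements apply to them as well.

\section{A criterion for ballisticity}\label{S.crit}

In this section we assume \eqref{B}. A path of length $n\ge1$ is \emph{crossing} if $\omega_{n-1}\omega_n\le0$. Let $\eta(t)$ be the weight at $z_c$ of the crossing paths of length greater than $t$. Cutting off the last step gives
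\[
\eta(0)\le z_c\sum_xG_{z_c}(x)\,\P(|X|\ge|x|)<\infty,
\]
and therefore $\eta(t)\to0$ as $t\to\infty$.

\begin{lemma}\label{L.mark}
At $z=z_c$ we have $T,T'<\infty$. Moreover, for every function $\phi\ge0$ on paths,
\begin{equation}\label{mark}
\sum_{\omega\ \rm irreducible}w(\omega)\sum_{0\le i<j\le|\omega|}\phi(\omega[i,j])\le TT'\sum_\omega w(\omega)\phi(\omega).
\end{equation}
\end{lemma}

\begin{proof}
Let $z<z_c$ and choose $t$ with $\eta(t)\le1/2$.

The paths with cut time $0$ have weight $BT$. For such a path, of length $n$, let $\sigma$ be the first time with $\omega_\sigma\ge\omega_n$. Then $\omega[0,\sigma]$ is a bridge, so the paths with $n-\sigma\le t$ have weight at most $\kappa_tB$. If $n-\sigma>t$, then $\sigma\ge1$, the piece $\omega[0,\sigma-1]$ has cut time $0$, and the reversal of $\omega[\sigma-1,n]$ is crossing. Thus $BT\le\kappa_tB+\eta(t)BT$, which gives $T\le2\kappa_t$.

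The paths whose final time $n$ is a cut time have weight $T'B$. Let $\sigma$ now be the last time with $\omega_\sigma\le0$. Then $\omega[\sigma,n]$ is a bridge. If $\sigma>t$, then $\omega[0,(\sigma+1)\wedge n]$ is crossing, since $\sigma=n$ forces $\omega_n=0$, and the rest of the path again ends at a cut time. As before, $T'\le2\kappa_t$.

Finally, consider bridges with a marked piece $\omega[i,j]$ inside one irreducible component, counted with the factor $\phi(\omega[i,j])$. Their weight is $B^2$ times the left side of \eqref{mark}. Cutting at $i$ and $j$ bounds it by $BT\cdot\sum w\phi\cdot T'B$. Divide by $B^2$ and let $z\uparrow z_c$.
\end{proof}

\begin{lemma}\label{L.nocut}
We have $\sup_nc_n<\infty$. The weight at $z_c$ of the paths of length $n$ with no cut time in either direction tends to $0$.
\end{lemma}

\begin{proof}
Let $n>2t$. Call a path of length $n$ \emph{$t$-regular} if neither $\omega$ nor $\omega^*$ begins with a crossing path of length greater than $t$. The other paths have weight at most $2\eta(t)\max_{m<n}c_m$.

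A $t$-regular path has $\omega_n\ne0$, say $\omega_n>0$. Then $\omega_i>0$ for $i\ge t$, and $\omega_i<\omega_n$ for $i\le n-t$. Let $\sigma<t$ be the last time with $\omega_\sigma\le0$, and $\tau>n-t$ the first time with $\omega_\tau\ge\omega_n$. The piece $\omega[\sigma,\tau]$ is a bridge. By \eqref{ub},
\[
c_n\le2\kappa_t^2+2\eta(t)\max_{m<n}c_m .
\]
Taking $\eta(t)\le1/4$ shows that $K:=\sup_nc_n<\infty$.

Suppose in addition that the first $t$ and the last $t$ steps are at most $R\in\mathbb N$ in absolute value. Every cut time $j$ of the bridge with $tR\le\omega_j<\omega_n-tR$ is then a cut time of $\omega$. The cut times of the bridge have distinct positions in $[-tR,\omega_n+tR]$. So if $\omega$ has no cut time, the bridge has at most $4tR$ irreducible components. Such bridges have finite total weight, and those of length at least $n-2t$ have weight $o(1)$. The upper limit of the weight in question is thus at most $2K\eta(t)+2tKz_c^t\,\overline D(R)$. Let $R\to\infty$ and then $t\to\infty$.
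\end{proof}

\noindent\textit{\textbf{Proof of Theorem~\ref{T.crit}.}}
Take $z=z_c$. If $F<1$, then $u_n\to0$ and we put $A_+:=0$. If $F=1$, the weights define a probability law $f$ on irreducible bridges. Applying \eqref{mark} to functions of one step shows that $|\omega|$ and $\sum_i|X_i|$ are integrable under $f$. Put
\[
m_+:=\E_f|\omega|,\qquad v_+:=\E_f[\Delta]/m_+,\qquad A_+:=TT'/m_+ .
\]
A single positive step is an irreducible bridge, so the renewal theorem gives $u_n\to1/m_+$.

In both cases, dominated convergence shows that the weight of the paths of length $n$ with a rightward cut time tends to $A_+$. The same argument defines $A_-$ and $v_-$. Only the constant path has cut times in both directions, and its weight tends to $0$. Lemma~\ref{L.nocut} now gives $c_n\to A_++A_-$, and this limit is at least $1$ by \eqref{cn}.

In an active direction we have obtained the following description of $\Q_n$.
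\begin{itemize}
\item[(R)] The head and the tail converge in law. Given them, the rest of the path is a concatenation of i.i.d.\ irreducible bridges, conditioned to have a renewal at a prescribed time. The probability of this event tends to $1/m_\pm>0$.
\end{itemize}
The unconditioned concatenation satisfies $\omega_i/i\to\pm v_\pm$ almost surely, by the strong law of large numbers and the integrability of $\sum_i|X_i|$. Together with (R), this proves the functional law of large numbers.
\qed

\section{Weak repulsion}\label{S.weak}

In this section we prove \eqref{B} for models that are close to the Edwards model on one scale, and deduce Theorem~\ref{T.weak}.

\subsection{Asymptotic assumptions}

Consider a sequence of models $(D_k,\beta_k)$, with integers $N_k$ and real numbers $a_k$. We drop the index $k$ and assume that
\begin{equation}\label{scales}
1\le a\le N,\qquad1\le\beta N^2/a\le2 .
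\end{equation}
A path of length $nN$ is said to have \emph{duration} $n$, and we write $\xi:=\omega_{nN}/a$. Its $i$-th \emph{segment} runs from time $(i-1)N$ to time $iN$. Let $I_i$ be the hull of the points $\omega_j/a$ of this segment, and let $Y_i$ be the length of $I_i$. The rescaled local times are
\[
\ell_i(x):=\frac aN\,\#\big\{(i-1)N<j\le iN:\omega_j=[ax]\big\},\qquad\ell:=\ell_1+\dots+\ell_n .
\]
Then $\int\ell_i=1$, and $(N^2/a)\int\ell_i\ell_{i'}$ counts the intersections between the two corresponding sets of times. Since $\beta N\le2$, counting pairs gives
\begin{equation}\label{energy}
\tfrac12\|\ell\|^2-n\le\beta J\le2\|\ell\|^2 .
\end{equation}
Let $W$ be a standard Brownian motion on $[0,1]$, with range $\hat I$ and local time $\hat\ell$.

\begin{condition}\label{Cond}
Besides \eqref{scales}, we have $\sup_k\E[Y_1^{3/2}]<\infty$, and $(S_N/a,I_1,\ell_1)\to(W_1,\hat I,\hat\ell)$ in law in $\R\times\R^2\times L^2(\R)$ under $\P$ as $k\to\infty$.
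\end{condition}

\begin{proposition}\label{P.stab}
Under Condition~\ref{Cond} there are a subsequence and a constant $\Lambda$ such that, along the subsequence, \eqref{B} holds and the active speeds lie in $[\Lambda^{-1}a/N,\ \Lambda a/N]$.
\end{proposition}

We write $z=e^{s/N}$ and $s_c:=N\log z_c$. Let $w_n(\cdot)$ be the weight restricted to paths of duration $n$, and let $\bar w_n:=e^{sn}Z_{nN}$ be its total mass. Constants in this section do not depend on $k$, $s$ or $n$.

Pass to a subsequence along which $\zeta_n:=\lim_kZ_{nN}$ exists for every $n$. For suitable $L_0,p>0$ and large $k$, the event
\[
\{S_N\ge a,\ I_1\subset[-1,2],\ \|\ell_1\|^2\le L_0\}
\]
has probability at least $p$. If it occurs for each of $n$ segments after translation, every site is visited by at most four segments, and \eqref{energy} gives $\beta J\le8L_0n$. Hence $\zeta_n\ge(pe^{-8L_0})^n$. By submultiplicativity,
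\begin{equation}\label{sstar}
s^*:=-\lim_n\tfrac1n\log\zeta_n\in[0,\infty)\qquad\text{and}\qquad\zeta_n\ge e^{-s^*n}.
\end{equation}
We fix $L:=2s^*+6$ and $\eps:=1/(8L)$.

For $\delta\in(0,1)$, the \emph{defect} of a segment is the Lebesgue measure of the part of its hull that it covers poorly:
\[
U_i:=\big|\{x\in I_i:\ell_i(x)\le\delta\}\big|,\qquad V:=U_1+\dots+U_n .
\]
Note that $U_i\le Y_i\le U_i+1/\delta$. Let $\hat U$ be the defect of $(\hat I,\hat\ell)$. Brownian local time is positive almost everywhere on the range, and $|\hat I|$ has Gaussian tails. Therefore
\begin{equation}\label{defect}
\lim_{\delta\to0}\E\big[e^{\lambda\hat U}\big]=1\qquad\text{for every }\lambda>0 .
\end{equation}
The defect is an upper semicontinuous function of $(I_1,\ell_1)$. So Condition~\ref{Cond} gives, with independent copies $\hat U_i$ of $\hat U$,
\begin{equation}\label{usc}
\limsup_k\E[U_1]\le\E[\hat U],\qquad\limsup_k\P(V\ge x)\le\P(\hat U_1+\dots+\hat U_n\ge x).
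\end{equation}

\subsection{Auxiliary lemmas}

The first lemma says that a path with a small defect cannot stay near its starting point.

\begin{lemma}\label{L.overlap}
For each $\delta\in(0,1)$ there are $s_\delta\in(s^*,s^*+1)$ and $c,C>0$ such that, for all large $k$, all $s\le s_\delta$ and all $n$,
\[
w_n\big(|\xi|\le\eps n,\ V\le\eps n\big)\le Ce^{-cn}.
\]
\end{lemma}

\begin{proof}
By \eqref{energy}, the paths with $\|\ell\|^2>Ln$ have weight at most $e^{(s^*+2-L/2)n}=e^{-n}$. For the other paths, the Cauchy--Schwarz inequality shows that the support of $\ell$ has measure at least $n/L$. So the interval $I:=\bigcup_iI_i$ has length at least $n/L-1$.

Group the segments into blocks of $r$ consecutive segments, the last block possibly being shorter. Choose a block where the maximum of the path is attained and one where the minimum is attained. Remove from $I$ the rescaled hulls of these two blocks, the interval between $0$ and $\xi$, and all the sets $\{x\in I_i:\ell_i(x)\le\delta\}$. What remains has measure at least
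\[
\frac nL-1-2\Big(\frac r\delta+\eps n\Big)-2\eps n=\frac n{2L}-1-\frac{2r}\delta .
\]
A remaining point $x>\max(0,\xi)$ lies below the whole block of the maximum. It therefore belongs to $I_i\cap I_{i'}$ for a segment $i$ before that block and a segment $i'$ after it, and $\ell_i(x)\ell_{i'}(x)>\delta^2$. The same holds for $x<\min(0,\xi)$. Thus intersections between different blocks contribute at least $\delta^2(n/(2L)-1-2r/\delta)$ to $\beta J$.

Here each block is taken without its initial time. The numbers of intersections inside the blocks are independent under $\P$, and each complete block contributes a factor $Z_{rN-1}\le Z_{(r-1)N}$. The weight of the paths under consideration is hence at most
\[
e^{sn}\,Z_{(r-1)N}^{[n/r]}\,\exp\Big\{-\delta^2\Big(\frac n{2L}-1-\frac{2r}\delta\Big)\Big\}.
\]
Take $c:=\delta^2/(6L)$ and $s_\delta:=s^*+c$, and use \eqref{sstar} to choose $r$ with $\zeta_{r-1}<e^{-(s^*-c)r}$.
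\end{proof}

For $M\ge0$, the weight of late returns to $[-M,M]$ is
\[
\eta_M(t):=\sum_{n>t}w_n\big(I_n\cap[-M,M]\ne\emptyset\big).
\]

\begin{lemma}\label{L.input}
There is $s'\in(s^*,s^*+1)$ such that, at $s=s'$ and for every $M\ge0$,
\begin{equation}\label{input}
\sum_{n\ge1}\limsup_kw_n\big(I_n\cap[-M,M]\ne\emptyset\big)<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda:=(s^*+3)/\eps$. By \eqref{defect}, choose $\delta$ with $\E[e^{\lambda\hat U}]\le e$, and put $s':=s_\delta$. Suppose that $I_{n+1}$ meets $[-M,M]$. Then the first $n$ segments form a path as in Lemma~\ref{L.overlap}, or they have $V\ge\eps n$, or $Y_{n+1}\ge\eps n-M$. By \eqref{usc}, the term of index $n+1$ is at most
\[
Ce^{-cn}+e^{(s^*+1)(n+1)}\big(e^{n-\lambda\eps n}+\P(|\hat I|\ge\eps n-M)\big),
\]
which is summable.
\end{proof}

The difficulty is to exchange the sum and the limit in \eqref{input}. We fix the following constants, in this order.
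\begin{itemize}
\item An integer $t_1\ge1$ such that the terms $n>t_1$ of \eqref{input} with $M=0$ add up to less than $1/100$.
\item A number $M\ge1$ such that $e^{(s^*+1)t_1}\P(Y_1+\dots+Y_{t_1}>M)\le1/20$ for all $k$.
\item An integer $t_2\ge t_1$ such that the terms $n>t_2$ of \eqref{input} with this $M$ add up to less than $1/100$.
\item A number $L'$ such that $e^{(s^*+2)t_2-L'/2}\le1/20$.
\end{itemize}
Put
\[
\Phi(s):=\eta_0(t_1)+\eta_M(t_2),\qquad\Gamma(x):=\sum_{n\ge0}w_n\big(\xi\in[x,x+1)\big),\quad x\in\R .
\]

\begin{lemma}\label{L.glue}
There is $K<\infty$ such that, whenever $s<s_c$, $s\le s'$ and $\Phi(s)\le1/10$,
\begin{equation}\label{K}
\sup_n\bar w_n\le K\qquad\text{and}\qquad\sup_x\Gamma(x)\le K .
\end{equation}
\end{lemma}

\begin{proof}
Call a path \emph{bad} if it is counted in $\Phi(s)$, or has duration $t_1$ and $\sum_iY_i>M$, or has duration $t_2$ and $\|\ell\|^2>L'$. By \eqref{energy} and the choice of constants, the bad paths have weight at most $1/4$. Call a path of duration greater than $t_2$ \emph{regular} if it does not begin with a bad path.

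Consecutive intervals $I_i$ share a point. So a regular path has $\xi\ne0$, and if $\xi>0$, then
\begin{equation}\label{reg}
\omega_j/a\ge-M\ \text{ for all }j,\qquad\omega_j/a>M\ \text{ for }j\ge t_2N .
\end{equation}
The case $\xi<0$ is symmetric.

Let $\omega,\omega'$ be regular with displacements of the same sign. Seen from the junction, the two halves of $\omega^*\circ\omega'$ visit the sites $-\omega_j$ and $\omega'_j$. By \eqref{reg}, only the first $t_2$ segments of $\omega$ and of $\omega'$ can produce mutual intersections. By the Cauchy--Schwarz inequality, these contribute at most $2L'$ to $\beta J$. Hence
\begin{equation}\label{glue}
w(\omega^*\circ\omega')\ge\theta\,w(\omega)w(\omega'),\qquad\theta:=e^{-2L'} .
\end{equation}

Let $w^*:=\sup_n\bar w_n$, which is finite since $s<s_c$. Choose $n$ with $\bar w_n\ge3w^*/4$. If $n\le t_2$, then $w^*\le2e^{(s^*+1)t_2}$. Otherwise, by \eqref{cut}, the non-regular paths of duration $n$ have weight at most $w^*/4$. So the regular paths of one of the two signs have weight at least $w^*/4$. Now \eqref{glue} gives $w^*\ge\bar w_{2n}\ge\theta(w^*/4)^2$, that is, $w^*\le16/\theta$.

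Similarly, let $\Gamma^*:=\sup_x\Gamma(x)<\infty$ and choose $x$ with $\Gamma(x)\ge3\Gamma^*/4$. We may assume that $\Gamma^*\ge4\sum_{n\le t_2}e^{(s^*+1)n}$. Then the regular paths of one sign with $\xi\in[x,x+1)$ have weight at least $\Gamma^*/8$. Gluing two of them gives a path with $\xi\in[2x,2x+2)$. Two possible junctions of the same glued path are at rescaled distance less than $1\le M$. By \eqref{reg}, they are fewer than $t_2$ segments apart. Each glued path thus arises from at most $t_2$ pairs, and $\theta(\Gamma^*/8)^2\le2t_2\Gamma^*$.
\end{proof}

\begin{lemma}\label{L.decay}
There are $s''\in(s^*,s']$ and $C<\infty$ such that, for all large $k$ and all $s\le s''$, the bounds \eqref{K} imply
\[
\eta_M(t)\le Ct^{-1/4}\quad\text{and}\quad w_n\big(|\xi|\notin[\eps n,Cn]\big)\le Cn^{-1/4}\qquad\text{for all }t,n\ge1 .
\]
\end{lemma}

\begin{proof}
By \eqref{defect} and \eqref{usc}, we can choose a new $\delta$ such that $Ke^{s^*+1}\E[U_1]\le\eps/16$ for large $k$. Put $s'':=s'\wedge s_\delta$.

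Let $m\le2n$ and $y:=n^{5/6}$. We cut out a segment with $U_i>y$ if there is one, and apply Lemma~\ref{L.exp} otherwise. This gives
\begin{equation}\label{q}
w_m(V>\eps n/2)\le2nK^2e^{s^*+1}\P(Y_1>y)+Ke^{-\eps n/(4y)}\le Cn^{-1/4}.
\end{equation}
Since $|\xi|\le V+n/\delta$ for paths of duration $n$, the second claim follows from \eqref{q} and Lemma~\ref{L.overlap}.

For the first claim we need a version of \eqref{q} with a prescribed endpoint. Let $\Sigma$ be the weight of the paths of duration in $[n,2n)$ with $\xi\in[x,x+1)$ and $V>\eps n$. Cut such a path after $j$ segments, for each $j=1,\dots,n$. One of the two pieces has duration less than $2n$ and defect greater than $\eps n/2$. Given this piece, the rescaled displacement of the other one lies in a prescribed unit interval. By \eqref{q} and \eqref{K}, we get $n\Sigma\le2\cdot2n\cdot Cn^{-1/4}\cdot K$. Summing over $n=2^it$, $i\ge0$, yields
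\begin{equation}\label{local}
\sup_x\sum_{n\ge t}w_n\big(\xi\in[x,x+1),\ V>\eps n\big)\le Ct^{-1/4}.
\end{equation}

Now let $\pi(x):=\P(Y_1\ge|x|-M-1)\le C(1+|x|)^{-3/2}$. Cutting off the last segment gives
\[
\eta_M(t)\le e^{s^*+1}\sum_{x\in\Z}\pi(x)\sum_{n\ge t}w_n\big(\xi\in[x,x+1)\big).
\]
The paths with $|\xi|>\eps n$ contribute at most $CK\sum_{|x|\ge\eps t-1}\pi(x)\le Ct^{-1/2}$. Those with $V>\eps n$ contribute at most $Ct^{-1/4}$, by \eqref{local}. The others contribute at most $Ce^{-ct}$, by Lemma~\ref{L.overlap}.
\end{proof}

\subsection{Proof of Proposition~\ref{P.stab}}

Choose $t_3\ge t_2$ with $Ct_3^{-1/4}\le1/100$, where $C$ is the constant of Lemma~\ref{L.decay}. By the choice of $t_1$ and $t_2$, for large $k$ the finitely many durations $n\le t_3$ contribute at most $2/100$ to $\Phi(s)$ for all $s\le s'$. Since $\eta_0\le\eta_M$, Lemmas~\ref{L.glue} and~\ref{L.decay} show that for large $k$ and all $s<s_c\wedge s''$,
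\[
\Phi(s)\le\tfrac1{10}\quad\Longrightarrow\quad\Phi(s)\le\tfrac2{100}+2\eta_M(t_3)\le\tfrac1{25}.
\]
The function $\Phi$ is a power series in $e^s$ without constant term, and it converges for $s<s_c$. It is therefore continuous there and tends to $0$ as $s\to-\infty$. Consequently $\Phi\le1/25$ on $(-\infty,s_c\wedge s'')$. Thus \eqref{K} holds on this interval, and also at $s=s_c\wedge s''$ by monotone convergence.

By \eqref{sstar} there is $n$ with $e^{s''n}\zeta_n>K$. So \eqref{K} fails at $s=s''$ for large $k$. It follows that $s_c<s''$ and that \eqref{K} holds at $s=s_c$.

Every path is a path of integer duration followed by fewer than $N$ steps. Hence $G_{z_c}(x)\le K\kappa_N$, which is \eqref{B}, and the model is ballistic by Theorem~\ref{T.crit}. Finally, Lemma~\ref{L.decay} and \eqref{cn} give $\Q_{nN}(\eps n\le|S_{nN}|/a\le Cn)\to1$ as $n\to\infty$. This is the bound on the speeds.
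\qed

\subsection{Proof of Theorem~\ref{T.weak}}

Fix a centered law of index $\alpha\in[7/4,2)$, write $a=a_N$ and let $N\to\infty$. We use three classical facts.
\begin{enumerate}
\item[(i)] The process $S_{[N\cdot]}/a$ converges in the Skorokhod topology to the L\'evy process $\mathcal S$ with
\[
\log\E[e^{iu\mathcal S_1}]=-\tfrac12|u|^\alpha\big(1-i(p_+-p_-)\tan(\pi\alpha/2)\,\mathrm{sgn}\,u\big);
\]
see \cite{Sk}.
\item[(ii)] We have $\E|S_N/a|^{3/2}\to\E|\mathcal S_1|^{3/2}$; see \cite{AG}.
\item[(iii)] The function $\mathrm{Re}(1-\varphi)$ is regularly varying at $0$ with exponent $\alpha$; see \cite{IL}. It is positive on $(0,\pi]$ by irreducibility.
\end{enumerate}
The characteristic function in (i) shows that $\E|\mathcal S_1|^{3/2}$ is bounded uniformly in $\alpha\ge7/4$ and $p_\pm$. By (ii) and Doob's inequality,
\begin{equation}\label{mom}
\limsup_N\E[Y_1^{3/2}]\le C_0
\end{equation}
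for a universal constant $C_0$.

We also need an estimate on local times, in the spirit of \cite{KS}, that is uniform in $\alpha$. The Fourier transform of $\ell_1$ is $\mathcal F\ell_1(u)=\chi(u/a)\psi(u/a)$, where
\[
\chi(\vartheta):=\int_0^1e^{i\vartheta y}dy,\qquad\psi(\vartheta):=\frac1N\sum_{j=1}^Ne^{i\vartheta S_j}.
\]
Summing geometric series gives $\E|\psi(\vartheta)|^2\le6/(N|1-\varphi(\vartheta)|)$. Moreover $\psi$ is $2\pi$-periodic, $|\psi|\le1$, and $\sum_{j\in\Z}|\chi(\vartheta+2\pi j)|^2=1$. For $R\ge1$ and large $N$ it follows that
\[
\E\int_{|u|>R}|\mathcal F\ell_1|^2du\le\frac{12a}N\int_{R/a}^\pi\frac{d\vartheta}{\mathrm{Re}(1-\varphi(\vartheta))}+2R\sup_{|\vartheta|\le R/a}\big(1-|\chi(\vartheta)|^2\big).
\]
By (iii) and Karamata's theorem,
\begin{equation}\label{high}
\limsup_N\E\int_{|u|>R}|\mathcal F\ell_1|^2du\le\frac{24R^{1-\alpha}}{\alpha-1}\le32R^{-3/4}.
\end{equation}

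Suppose now that the theorem is false. Then for each $k\ge4$ there is a centered law $D_k$ of index $\alpha_k>2-1/k$ for which the conclusion, with $\Lambda=k$, fails at arbitrarily small $\beta$. Note that $N(\beta)\to\infty$ and $\beta N(\beta)^2/a_{N(\beta)}\to1$ as $\beta\to0$. We can therefore choose such a value $\beta_k$ so small that the following hold with $N=N(\beta_k)$ and $a=a_N$.
\begin{itemize}
\item The inequalities \eqref{scales} hold, $a\ge k$, and $\E[Y_1^{3/2}]\le C_0+1$.
\item The expectation in \eqref{high} is at most $33R^{-3/4}$ for $R=1,\dots,k$.
\item The laws of the two processes in (i) are within Prokhorov distance $1/k$.
\end{itemize}
Since $\alpha_k\to2$, the stable processes converge to $W$, and so do the rescaled walks. Jointly with them, $\mathcal F\ell_1$ converges in law to $\mathcal F\hat\ell(u)=\int_0^1e^{iuW_t}dt$, uniformly on compact sets. The second property and Plancherel's theorem upgrade this to joint convergence of $\ell_1$ in $L^2(\R)$. So Condition~\ref{Cond} holds, and Proposition~\ref{P.stab} contradicts the choice of $(D_k,\beta_k)$.
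\qed

\section{Steps bounded on one side}\label{S.one}

By reflection we may assume that $X\ge-d$ for an integer $d\ge1$. A path that descends from its maximum to its minimum then leaves only bounded holes. We first show that the rest of the path pays an exponential price for moving among these sites.

Call $E\subset\Z$ \emph{dense} if every integer is within distance $d$ of $E$. For any $E\subset\Z$, put
\begin{equation}\label{wE}
N_E(\omega):=\#\{1\le i\le|\omega|:\omega_i\in E\},\qquad w^E(\omega):=w_{z_c}(\omega)e^{-\beta N_E(\omega)} .
\end{equation}

\begin{lemma}\label{L.mass}
There are $c,C>0$ such that $w^E(|\omega|=n)\le Ce^{-cn}$ for all dense sets $E$ and all $n$. Moreover, with the supremum taken over dense sets,
\[
q(y):=\sup_Ew^E(\Delta\ge y)\qquad\text{satisfies}\qquad Q:=\sum_{y\ge0}q(y)<\infty .
\]
\end{lemma}

\begin{proof}
Choose $L$ with $z_ce^{-\beta L}\le e^{-1}$, and let $k:=\lceil\eps n\rceil$ for a small $\eps>0$ to be fixed below. The paths with $J>Ln$ or $N_E>k$ contribute at most $e^{-n}+e^{-\beta k}c_n$. This is exponentially small by \eqref{cn}. Let $\mathcal A$ be the set of the other paths of length $n$.

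By irreducibility there is a loop from $0$ to $0$, of positive probability, that visits every integer in $[-d,d]$. Let $m$ be its length, and let $[-M,M]$ contain its range. For $\omega\in\mathcal A$, let $\nu_i$ be the number of times $j$ with $|\omega_j-\omega_i|\le2M$. By the Cauchy--Schwarz inequality,
\[
\sum_i\nu_i\le(4M+1)(2J+n+1)\le L_1n,\qquad L_1:=(4M+1)(2L+2).
\]
At least $n/2$ times therefore have $\nu_i\le2L_1$. Among them we can greedily select at least $n/(4L_1)$ times whose positions are pairwise more than $2M$ apart.

Insert the loop at any $k$ of the selected times. The inserted loops have disjoint ranges, and each raises $J$ by at most $m^2+2mL_1$. So the new path has weight at least $\theta^kw(\omega)$, where $\theta\in(0,1)$ does not depend on $\eps$ or $E$. The new path visits $E$ at most $(m+1)k$ times, and each inserted loop starts at one of the $m$ times preceding such a visit. A given path thus arises in at most $2^{m(m+1)k}$ ways. For large $n$, we obtain
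\[
w(\mathcal A)\Big(\frac\theta{8L_1\eps}\Big)^k\le2^{m(m+1)k}c_{n+mk}.
\]
For small $\eps$ this gives $w(\mathcal A)\le e^{-k}c_{n+mk}$, and \eqref{cn} proves the first claim.

A path of length $n$ with $\Delta\ge y\ge1$ has a step of size at least $y/n$. Cut out this step, and note that translates of dense sets are dense. We get $q(y)\le C\sum_nne^{-cn}\P(X\ge y/n)$. This is summable in $y$ because $\E|X|<\infty$.
\end{proof}

Call a path \emph{falling} if it attains its maximum no later than its last visit to its minimum.

\begin{lemma}\label{L.fall}
For $z\le z_c$, the falling paths with a prescribed displacement have weight at most $Q^2$. The same holds for the falling paths with a prescribed minimum.
\end{lemma}

\begin{proof}
Let $\tau$ be the last time of the minimum, and $\sigma\le\tau$ the last time of the maximum up to $\tau$. Then $\omega[\sigma,\tau]$ is a leftward bridge, of displacement $-h$ say. Let $E$ consist of the sites $\omega_i$ with $\sigma<i<\tau$ and of all integers outside $[\omega_\tau,\omega_\sigma]$. This set is dense and, up to translation, depends only on the bridge.

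Every visit to $E$ before time $\sigma$ or after time $\tau$ contributes to $\iota$ in \eqref{cut}. Given the bridge, apply Lemma~\ref{L.mass} to the reversal of $\omega[0,\sigma]$ and to the piece after $\tau$. If these have displacements $y,y'\ge0$, then by \eqref{ub} the total weight for given $(y,h,y')$ is at most $q(y)q(y')$. The displacement of the path is $y-h+y'$ and its minimum is $y-h$. Prescribing either one determines $h$ from $(y,y')$.
\end{proof}

\noindent\textit{\textbf{Proof of Theorem~\ref{T.one}.}}
A \emph{hairpin} is a step followed by a falling path, such that all positions after time $0$ are strictly positive. By Lemma~\ref{L.fall}, the hairpins have weight at most $z_cQ^2\sum_{j\ge0}\P(X>j)<\infty$. Choose $t\ge1$ such that those of length greater than $t$ have weight at most $1/4$ at $z_c$.

Let $z<z_c$ and $G^*:=\sup_xG_z(x)<\infty$. Consider a path of length $n$ and displacement $x$ that is not falling. Let $\sigma$ be the last time of its minimum and $\tau>\sigma$ the first time of its maximum. Then $\omega[\sigma,\tau]$ is a rightward bridge. By \eqref{ub}, the paths with $\sigma<t$ and $n-\tau<t$ have weight at most $\kappa_t^2$.

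Suppose that $n-\tau\ge t$. Let $h:=\min_{j\ge\tau}\omega_j>\omega_\sigma$, and let $i<\tau$ be the last time with $\omega_i<h$. Then $\omega[i,n]$ is a hairpin of length greater than $t$. Cutting at $i$ shows that these paths have weight at most $G^*/4$. By reversal, the same bound holds for the paths with $\sigma\ge t$.

Adding the falling paths, we obtain $G^*\le Q^2+\kappa_t^2+G^*/2$. Letting $z\uparrow z_c$ proves \eqref{B}, and Theorem~\ref{T.crit} applies.
\qed

\section{Stable fluctuations}\label{S.fluct}

We work under the assumptions of Theorem~\ref{T.fluct}, at $z=z_c$, and by reflection we treat the direction $+$. Let $K:=\sup_nc_n$, and recall the law $f$ and the description (R) from Section~\ref{S.crit}. The main point is that a long irreducible bridge needs two large jumps.

\subsection{Long irreducible bridges}

A \emph{cut level} of a path is a half-integer that is crossed by exactly one step, this step starting from an adjacent integer. Each cut time $t<|\omega|$, in either direction, gives a cut level next to $\omega_t$.

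Fix $v_0>0$ smaller than all active speeds. By (R) and the law of large numbers, there is a sequence $\rho_r=o(r)$ such that all paths of length $r$, except for a set of weight $o(1)$, are \emph{good} in the following sense. The hull has length at least $v_0r$, its middle half contains a cut level, and the gaps between visited sites are at most $\rho_r$.

\begin{lemma}\label{L.hit}
For each $\eps>0$ there is $j$ such that, for all large $r$ and all $E\subset\Z$,
\[
w^E\big(|\omega|=r,\ \text{the hull of $\omega$ contains at least $j$ points of }E\big)\le\eps .
\]
\end{lemma}

\begin{proof}
Up to a weight $\eps/2$, the path decomposes in an active direction, say $+$, with head and tail in a fixed finite set. Its hull then contains at most a fixed number $M$ of integers other than the positions $1,\dots,\Delta(\text{bridge})$, counted from the end of the head. Let $E'$ consist of the first $j-M$ points of $E$ beyond the end of the head, in these coordinates. They all lie within the span of the bridge. For a given head and tail, the sum over bridges is therefore at most $\E[e^{-\beta|\mathcal R\cap E'|}]$, where $\mathcal R$ is the renewal set generated by the law of $\Delta$ under $f$.

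This law has finite mean and is aperiodic. Indeed, let $D(x)>0$ with $x>0$, and take a path of positive probability with displacement $1$. Adding $i$ steps of size $x$ at both ends, with $i$ large, gives a bridge of displacement $2ix+1$, which is coprime to $x$. Hence $b(x)\to b_\infty>0$ as $x\to\infty$.

For $x<y$, the events $\{x\in\mathcal R\}$ and $\{y\in\mathcal R\}$ have covariance $b(x)(b(y-x)-b(y))$. So $|\mathcal R\cap E'|$ has mean $(b_\infty+o(1))j$ and variance $o(j^2)$ as $j\to\infty$, uniformly in $E'$. Chebyshev's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{L.two}
Let $\vartheta\in(0,1)$. The irreducible bridges of length $n$ with at most one step of absolute value greater than $n^{1-\vartheta}$ have weight at most $Ce^{-cn^\vartheta}$.
\end{lemma}

\begin{proof}
Put $\delta':=v_0/100$. Choose $R$ with $2Kz_c\E[|X|;|X|>R]\le\delta'/2$, and then $\delta\le1/100$ with $R\delta\le\delta'$. By Lemma~\ref{L.exp} with $N=1$, outside a set of weight $Ke^{-\delta'n^\vartheta/2}$ we have
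\begin{equation}\label{medium}
\sum_i|X_i|\mathbf 1_{\{R<|X_i|\le n^{1-\vartheta}\}}\le\delta'n .
\end{equation}

Choose $\eps$ with $2K(2\eps)^\delta<1$, take $j$ from Lemma~\ref{L.hit}, and fix $r$ large. Cut the path into blocks of $r$ steps. A complete block is \emph{fresh} if it is good and its hull contains fewer than $j$ points of the set $E$ of sites visited strictly before its initial time. By \eqref{cut}, the weight of the path is at most the product of the weights $w^E$ of its blocks, each with its own translated set $E$. Given the past, the sum of this factor over the next block is at most $K$. The sum over non-fresh complete blocks is at most $2\eps$. So the paths with more than $\delta n/r$ non-fresh blocks have weight at most $K(2K)^{n/r}(2\eps)^{\delta n/r-1}$, which is exponentially small.

It remains to show that, for large $n$, a bridge is reducible if it satisfies \eqref{medium}, has at most $\delta n/r$ non-fresh blocks, and has at most one exceptional step larger than $n^{1-\vartheta}$.

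The hulls of two fresh blocks overlap in length at most $(j+1)\rho_r<v_0r/4$. So the middle half of the hull of a fresh block meets no other fresh hull. In particular, these middle halves are disjoint. There are at least $(1-\delta)n/r$ of them, each of length at least $v_0r/2$.

The levels crossed by the non-exceptional steps of non-fresh blocks are covered by at most $\delta n/r+1$ intervals, of total length at most $R\delta n+\delta'n\le2\delta'n$. The number of middle halves that they meet is at most
\[
2\Big(\frac{\delta n}r+1\Big)+\frac{4\delta'n}{v_0r}\le\frac{6n}{100r}+2 .
\]
Hence some fresh block has, in its middle half, a cut level that is crossed by one step of that block and by no other step, except possibly the exceptional one.

A bridge crosses each level in $(0,\Delta)$ an odd number of times. So this level is crossed exactly once, upwards, from the integer just below it. The time of that visit is a cut time, and it differs from $0$ and $n$.
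\end{proof}

\begin{proposition}\label{P.tails}
As $x\to\infty$, we have $f(|\omega|>x)=o(\overline D(x))$ and $f(\Delta>x)/\overline D(x)\to z_cTT'p_+$.
\end{proposition}

\begin{proof}
Apply \eqref{mark} to single steps, and to pieces whose first and last steps are large. This gives
\begin{align}
f(\text{some step exceeds }y)&\le z_cTT'\,\P(X>y),\label{one}\\
f(|\omega|\le n,\ \text{two steps exceed $y$ in absolute value})&\le Cn\overline D(y)^2.\label{two}
\end{align}
Fix $0<\vartheta<(\alpha-1)/(2\alpha)$. Then $n\overline D(n^{1-\vartheta})^2$ is regularly varying with exponent smaller than $-\alpha$. By Lemma~\ref{L.two} and \eqref{two},
\[
f(n\le|\omega|<2n)\le Cne^{-cn^\vartheta}+Cn\overline D(n^{1-\vartheta})^2 .
\]
Summing over dyadic values of $n$ proves the first claim.

For the second claim, fix $\eps\in(0,1)$ and choose $\eps'>0$ with $2\eps'Kz_c\E|X|\le\eps/2$. Put $y:=x^{1-\vartheta}$. By the first claim, \eqref{two} and Lemma~\ref{L.exp}, the following hold outside an event of $f$-probability $o(\overline D(x))$: the length is at most $\eps'x$, at most one step exceeds $y$ in absolute value, and $\sum_i(|X_i|\wedge y)\le\eps x$. In this situation $\Delta>x$ forces a step larger than $(1-\eps)x$. Now \eqref{one} and $\eps\to0$ give the upper bound.

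For the lower bound, fix a tail and a head. The concatenation of the tail, a sufficiently large positive step and the head, in this order, is an irreducible bridge whose weight factorizes. Sum over finite sets of tails and heads, let $x\to\infty$, and then exhaust these sets.
\end{proof}

\subsection{Proof of Theorem~\ref{T.fluct}}

The variable $\Xi:=\Delta-v_+|\omega|$ is centered under $f$. By Proposition~\ref{P.tails},
\[
f(\Xi>x)/\overline D(x)\to z_cTT'p_+,\qquad f(\Xi<-x)/\overline D(x)\to0 .
\]
Let $\Xi_1,\Xi_2,\dots$ come from i.i.d.\ irreducible bridges, and recall that $A_+=TT'/m_+$. The process $\gamma_n^{-1}\sum_{i\le nt/m_+}\Xi_i$ converges to the centered stable L\'evy process whose value at time $1$ is $\mathcal S_+$.

By (R), it remains to fix a head and a tail and to condition on a renewal at a time $n'=n-O(1)$. Up to a constant, $S_n-v_+n$ is then the sum of the $\Xi_i$ up to this renewal.

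Fix $\eps>0$, and let $\lambda_n$ be the total length of the first $[(1-\eps)n/m_+]$ bridges. On $\{\lambda_n\le n'\}$, the conditional law of these bridges has density $u_{n'-\lambda_n}/u_{n'}$ with respect to the unconditioned law. This density tends to $1$ in probability, so the conditioning does not change the limit law of their contribution.

The conditioning multiplies all probabilities by at most $1/u_{n'}\to m_+$. Hence the number of bridges lies between $(1-\eps)n/m_+$ and $(1+\eps)n/m_+$ with conditional probability tending to $1$. For the same reason, the oscillation of the normalized sums over this range tends to $0$ in conditional probability, as $n\to\infty$ and then $\eps\to0$. This proves the theorem.
\qed

\end{document}
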